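\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Exa}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\codim}{\operatorname{codim}}
\allowdisplaybreaks

\begin{document}
\title[Levi restrictions and stable representations]{Levi restrictions and a
double deformation of the number of stable representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of absolutely simple modules of a given dimension
over a free $\mathbb{F}_q$-algebra is a polynomial in $q-1$ with nonnegative
integer coefficients, as conjectured by Mozgovoy and Reineke. The same holds for
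any quiver with a loop at each vertex and any stability, whereas the statement
is false for arbitrary quivers. More generally, we establish this positivity
for the stable points of $\g\oplus V$, where $V$ is any representation of a split
reductive group with Lie algebra $\g$. The proof uses a double deformation in
which the roots of $\g$ and the weights of $V$ carry different indeterminates.
Its specialization is identified by restriction to Levi subgroups. For quivers,
this gives a positive formula in terms of strongly connected directed graphs.
\end{abstract}
\maketitle

\section{Introduction}

Consider a finite quiver $Q$ and a dimension vector $d$. Let $a_d(q)$ be the
number of isomorphism classes of absolutely simple representations of $Q$ of
dimension $d$ over $\mathbb{F}_q$. The basic example is the quiver with one
vertex and $m$ loops, whose representations are the modules over the free
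algebra on $m$ generators. Reineke \cite{Re1} proved that $a_d(q)$ belongs to
$\mathbb{Z}[q]$. Negative coefficients occur: for $m=d=2$ one finds $q^5-q^4$.
Mozgovoy and Reineke \cite{MR1} computed the generating series of these
polynomials and conjectured that they have nonnegative coefficients in the
variable $q-1$ (see also \cite[Section 8]{Re3}).

The formulas of \cite{MR1,Re1} involve cancellations. The constant and linear
terms in $q-1$ are understood, the second one by counting primitive cycles
\cite{MR1,Re2}. The case where all the entries of $d$ are at most $1$ reduces
to an enumeration of subgraphs (see \cite{MR2}), and an analogous positivity
holds for semisimple representations of free groups \cite{MR3}. To our
knowledge, the conjecture was open even for the free algebra on two generators.
We prove it for all quivers having a loop at each vertex, and we disprove it for
general quivers.

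Our two-variable notation is modelled on Lecouvey's double deformation of weight
multiplicities \cite{Lec}. There, the roots of a Levi subalgebra and the
remaining positive roots receive two different indeterminates. The second family
is invariant under the Weyl group of the first, which separates the two
variables. After both are shifted by $1$, as in Panyushev's one-variable result
\cite{Pan}, one obtains a positive sum over collections of colored roots. We
likewise attach two indeterminates to the weights of $\g\oplus V$, where $V$ is a representation
of a split reductive group $G$ with Lie algebra $\g$ and Weyl group $W$. It leads
to the function
\[
A(p,q)=\frac{1}{|W|}\sum_{w\in W}\frac{N_w(p)}{\det(q-w)},
\]
in which $N_w(p)$ enumerates certain $w$-invariant sets of colored weights
of~$V$. The definitions are given in Section 2.

Section 3 contains the main new ingredient. We fix a vector $v$ in $V$ and show
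that two probabilities coincide: that $(x,v)$ is stable under $G$ for a random
$x$ in $\g(\mathbb{F}_q)$, and that $v$ is stable under a random rational
maximal torus (Theorem \ref{Th_comp}). It follows that $A(q,q)$ counts the stable
points of $\g\oplus V$, in any type and any characteristic. The proof is an
induction on Levi subgroups. It adapts the use of convex subsets of the
spherical building by Curtis, Lehrer and Tits \cite{CLT} and by Serre \cite{Se}.
Another reduction of quiver invariants to tori, which concerns semistable
representations and has signs, is due to Manschot, Pioline and Sen
\cite{MPS,RSW}.

\noindent Section 4 deduces the positivity for every $G$ and $V$ (Theorem
\ref{Th_pos}). In Section 5 we return to quivers. We prove the conjecture in the
presence of loops, with an explicit formula valid for any stability (Theorem
\ref{Th_quiver}), and we give a counterexample without loops (Proposition
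\ref{Prop_counter}).

\section{Double deformation of the number of stable points}

We write $k=\mathbb{F}_q$ and also use $q$ as an indeterminate. The letter $p$
is a second indeterminate and never denotes the characteristic. Varieties over
$k$ are identified with their points over $\overline{k}$, and $F$ is the
Frobenius map. For background on reductive groups over $k$, see \cite{Car}.

Let $G$ be a connected reductive group over $k$ with Lie algebra $\g$. Let $V$ be
a finite-dimensional rational representation of $G$ defined over $k$. For a
cocharacter $\lambda$ of $G$, not necessarily defined over $k$, we denote by

\begin{itemize}
\item $P_\lambda=L_\lambda U_\lambda$ the associated parabolic subgroup, where
$L_\lambda$ is the centralizer of $\lambda$ and $U_\lambda$ the unipotent
radical,

\item $V_\lambda$ the sum of the eigenspaces of $\lambda$ in $V$ of nonnegative
weight, so that $\g_\lambda=\Lie P_\lambda$,

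\item $y_\lambda=\lim_{t\to0}\lambda(t)y$ the limit of a vector
$y\in V_\lambda$.
\end{itemize}

The $P_\lambda$-conjugates of $\lambda$ are the cocharacters $u\lambda u^{-1}$
with $u\in U_\lambda$. Since $\lambda(t)u^{-1}\lambda(t)^{-1}$ tends to $1$, we
have
\begin{equation}
V_{u\lambda u^{-1}}=V_\lambda\quad\text{and}\quad
y_{u\lambda u^{-1}}=uy_\lambda. \label{conj}
\end{equation}
In particular, $u\lambda u^{-1}$ fixes $y\in V_\lambda$ exactly when
$y=uy_\lambda$.

Let $\theta$ be a character of $G$ defined over $k$. Following King \cite{King},
we call $y\in V$ \emph{$\theta$-stable} when $\langle\theta,\lambda\rangle>0$ for
every nonzero cocharacter $\lambda$ such that $y\in V_\lambda$. For $\theta=0$
this means that there is no such $\lambda$, and we then say that $y$ is
\emph{$G$-stable}. If $\overline{k}_{-\theta}$ is the line on which $G$ acts by
the character $-\theta$, then
\begin{equation}
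y\text{ is }\theta\text{-stable}\iff
(y,1)\in V\oplus\overline{k}_{-\theta}\text{ is }G\text{-stable}. \label{King}
\end{equation}

In the rest of this section $G$ is split, with split maximal torus $T_0$ of
dimension $r$ and Weyl group $W$. Put $E=X^*(T_0)\otimes\mathbb{R}$ and let
$m_\gamma$ be the multiplicity of the weight $\gamma$ in $V$. The set of
\emph{colored weights} is
\[
\Pi=\{(\gamma,c)\mid\gamma\neq0,\ 1\leq c\leq m_\gamma\}.
\]
The group $W$ acts on $\Pi$ through the first coordinate. Call a subset $\Gamma$
of $\Pi$ \emph{stable} when $\langle\theta,\lambda\rangle>0$ for every nonzero
cocharacter $\lambda$ of $T_0$ which is nonnegative on the weights occurring in
$\Gamma$. The set $\mathcal{G}$ of stable subsets is $W$-invariant. For $w\in W$,
define
\[
N_w(p)=\sum_{\Gamma\in\mathcal{G},\ w\Gamma=\Gamma}\
\prod_{o\in\Gamma/\langle w\rangle}(p^{|o|}-1)
=\sum_{\Gamma\in\mathcal{G},\ w\Gamma=\Gamma}\det(p-w\mid\mathbb{R}^\Gamma).
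\]
The double deformation is
\begin{equation}
A(p,q)=\frac{1}{|W|}\sum_{w\in W}\frac{N_w(p)}{\det(q-w\mid E)}. \label{DefA}
\end{equation}

Let $n_1,\ldots,n_r$ be the degrees of the basic invariants of $W$ on $E$. We
clear the denominators by setting $K(p,q)=A(p,q)\prod_i(q^{n_i}-1)$. For an
irreducible character $\chi$ of $W$, let $\overline{K}_\chi(q)$ be the graded
multiplicity of $\chi\otimes\det$ in the coinvariant algebra. In type $A_{n-1}$,
these polynomials are the Lusztig $q$-analogues $K_{\kappa,(1^n)}(q)$, with
$\kappa$ a partition of $n$. The following is the counterpart of the
decomposition in \cite[Section 3]{Lec}.

\begin{Prop}
\label{Prop_dec}We have $K(p,q)=\sum_\chi b_\chi(p)\overline{K}_\chi(q)$, where
\[
b_\chi(p)=\frac{1}{|W|}\sum_{w\in W}\chi(w)N_w(p)
\]
belongs to $\mathbb{Z}[p]$. In particular $K(p,q)\in\mathbb{Z}[p,q]$.
\end{Prop}

\begin{proof}
The graded trace of $w$ on the coinvariant algebra is
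$\prod_i(1-q^{n_i})/\det(1-qw\mid E)$. Multiplying by $\det w$ gives
\begin{equation}
\frac{\prod_i(q^{n_i}-1)}{\det(q-w\mid E)}=\sum_\chi\chi(w)\overline{K}_\chi(q),
\label{fake}
\end{equation}
and the decomposition follows. As a function of $w$, each coefficient of
$N_w(p)$ is a signed sum of characters, induced from the exterior powers of
$\mathbb{R}^\Gamma$ on the stabilizers of the sets $\Gamma$. Hence $b_\chi(p)$ has
integer coefficients.
\end{proof}

\begin{Exa}
\label{Ex_SL2}Take $G=SL_2$, its two-dimensional representation $V$ and
$\theta=0$. The set $\Pi$ consists of two opposite weights, and its only stable
subset is $\Pi$ itself. Thus
\[
A(p,q)=\frac12\left(\frac{(p-1)^2}{q-1}+\frac{p^2-1}{q+1}\right),
\qquad K(p,q)=(p-1)(pq-1),
\]
and $A(q,q)=q-1$. On the other hand, $(x,v)\in\g\oplus V$ is $G$-stable when
$v\neq0$ and $v$ is not an eigenvector of $x$. The number of such pairs over $k$
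is $(q^2-1)(q^3-q^2)=|G^F|\,q\,A(q,q)$.
\end{Exa}

\section{Decomposition along the Levi subgroups}

In this section $G$ need not be split, since the induction goes through
centralizers of nonsplit tori. For a connected reductive group $H$ over $k$, let
$s(H)$ be the dimension of its maximal split tori and $N(H)$ its number of
positive roots. Put $\varepsilon_H=(-1)^{s(H)}$.

\subsection{Maximal tori, closed orbits and buildings}

We collect the known results that we need. The first one goes back to Steinberg
(see \cite[Chapters 3 and 7]{Car}).

\begin{itemize}
\item[(T)] The group $H$ has $q^{2N(H)}$ $F$-stable maximal tori $S$, and the sum
of their signs $\varepsilon_S$ is $\varepsilon_Hq^{N(H)}$.
\end{itemize}

The next three concern a vector $y\in V^F$ and its stabilizer $G_y$.

\begin{itemize}
\item[(O1)] If $Gy$ is not closed, there is a cocharacter $\lambda$ defined over
$k$ such that $y\in V_\lambda$, $y_\lambda\notin Gy$ and $G_y\subset P_\lambda$
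\cite[Sections 3 and 4]{Kem}.

\item[(O2)] If $\lambda$ is any cocharacter with $y\in V_\lambda$ and
$y_\lambda\in Gy$, then $y_\lambda\in U_\lambda y$ \cite[Theorem 3.3]{BMRT}.

\item[(O3)] If $Gy$ is closed, the identity component $G_y^\circ$ is reductive
\cite{Ri}.
\end{itemize}

Finally, let $\B(G)$ be the spherical building of $G$ over $k$, as defined in
\cite{CLT}. It is a finite union of spheres, called apartments, one for each
maximal split torus $S$. The apartment of $S$ is the set of rays in
$X_*(S)\otimes\mathbb{R}$. Two rays define the same point $b$ when they are
conjugate under the rational points of their parabolic subgroup $P_b$. The
following properties are established in \cite{CLT}.

\begin{itemize}
\item[(B1)] Any two points lie in a common apartment. If they are not antipodal
there, the shortest arc joining them does not depend on the apartment and varies
continuously with its endpoints.

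\item[(B2)] The inclusion of a connected reductive $k$-subgroup $H$ induces a
closed embedding $\B(H)\subset\B(G)$.

\item[(B3)] The space $\B(H)$ has the homology of a bouquet of $q^{N(H)}$ spheres
of dimension $s(H)-1$, and is empty if $s(H)=0$. Its Euler characteristic
$\mathrm{e}$ thus satisfies $1-\mathrm{e}(\B(H))=\varepsilon_Hq^{N(H)}$.
\end{itemize}

For an $F$-stable maximal torus $T$ of $G$, we have
\begin{equation}
\B(T)=\{b\in\B(G)\mid T\subset P_b\}. \label{BT}
\end{equation}
The inclusion from left to right is clear. Conversely, if $T\subset P_b$, the
unique Levi factor of $P_b$ containing $T$ is $F$-stable. The $F$-stable Levi
factors are conjugate under $P_b^F$. So $b$ is represented by a ray of the split
center of this factor, and this center lies in $T$.

\begin{Lem}
\label{Lem_prop}Let $M$ be either an $F$-stable parabolic subgroup of $G$ or the
centralizer of an $F$-stable subtorus. The proportion of the $x\in\g^F$ lying in
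$\Lie M$ is $q^{-\codim M}$. So is the proportion of the $F$-stable maximal tori
of $G$ lying in $M$.
\end{Lem}

\begin{proof}
The first claim is clear. If $M$ is the centralizer of a torus, it is connected
reductive of the same rank as $G$, and the second claim follows from (T). Let
$M=LU$ be parabolic. Each of its $F$-stable maximal tori lies in a unique Levi
factor, and $U^F$ permutes the $F$-stable Levi factors simply transitively. There
are therefore $q^{\dim U+2N(L)}=q^{2N(G)-\codim M}$ such tori.
\end{proof}

\subsection{The decomposition}

For a subtorus $S$ of $G$, the connected reductive group $G_S=C_G(S)/S$ acts on
the space $V^S$ of $S$-fixed vectors.

\begin{Lem}
\label{Lem_closed}Let $y\in V^F$ and let $S$ be a subtorus of $G_y$. Then $y$ is
$G_S$-stable if and only if $Gy$ is closed and $S$ is a maximal torus of $G_y$.
\end{Lem}

\begin{proof}
Every cocharacter of $G_S$ lifts to $C_G(S)$. Hence $y$ is $G_S$-stable exactly
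when every cocharacter $\lambda$ commuting with $S$ and satisfying
$y\in V_\lambda$ takes its values in $S$.

Assume this property. It clearly forces $S$ to be a maximal torus of $G_y$. If
$Gy$ were not closed, take $\lambda$ as in (O1). As $S\subset P_\lambda$, some
$P_\lambda$-conjugate $\lambda'$ of $\lambda$ commutes with $S$. By (\ref{conj}),
the limit $y_{\lambda'}$ exists and is not in $Gy$. So $\lambda'$ does not take
its values in $S$, a contradiction.

Conversely, assume that $Gy$ is closed and that $S$ is maximal in $G_y$. Let
$\lambda$ commute with $S$ and satisfy $y\in V_\lambda$. By (O2) and
(\ref{conj}), some $P_\lambda$-conjugate $\lambda'$ of $\lambda$ fixes $y$. Since
$S$ is a maximal torus of $G_y\cap P_\lambda$, we can conjugate again inside this
group and assume that $\lambda'$ takes its values in $S$. Then $\lambda$ and
$\lambda'$ are cocharacters of $L_\lambda$ with the same image in
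$P_\lambda/U_\lambda$. Therefore $\lambda=\lambda'$.
\end{proof}

The definition of $V_\lambda$ makes sense for real cocharacters. As $V_\lambda$
is $P_\lambda$-invariant, we get a subspace $V_b$ for each $b\in\B(G)$. For
$y\in V^F$, set
\[
\B(G)_y=\{b\in\B(G)\mid y\in V_b\}.
\]
This set meets each apartment in the rays of a closed convex rational polyhedral
cone.

\begin{Th}
\label{Th_dec}For any $y\in V^F$, we have
\[
1-\mathrm{e}(\B(G)_y)=\sum_S\varepsilon_S,
\]
where $S$ runs over the finite set of $F$-stable subtori of $G_y$ such that $y$
is $G_S$-stable.
\end{Th}

\begin{proof}
Suppose first that $Gy$ is not closed. The sum is empty by Lemma
\ref{Lem_closed}. Let $b_0\in\B(G)_y$ be the point given by the cocharacter
$\lambda$ of (O1). Assume that some $b\in\B(G)_y$ is antipodal to $b_0$ in an
apartment. In this apartment, $b_0$ and $b$ are the rays of $\lambda'$ and
$-\lambda'$ for a $P_\lambda$-conjugate $\lambda'$ of $\lambda$. Then
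$y\in V_{\lambda'}\cap V_{-\lambda'}$ is fixed by $\lambda'$, and (\ref{conj})
gives $y_\lambda\in Gy$, which is false. So no point of $\B(G)_y$ is antipodal to
$b_0$. By (B1) and convexity, $\B(G)_y$ contracts to $b_0$ along shortest arcs.
The left-hand side is thus zero.

Suppose now that $Gy$ is closed. The group $H=G_y^\circ$ is $F$-stable, and it is
reductive by (O3). Lemma \ref{Lem_closed} and (T) show that the right-hand side is
$\varepsilon_Hq^{N(H)}$. By (B3), it suffices to prove that $\B(G)_y=\B(H)$.

The inclusion $\B(H)\subset\B(G)_y$ is clear. Conversely, let $\lambda$ be a
nonzero cocharacter defined over $k$ with $y\in V_\lambda$. By (O2), the set
\[
Z=\{u\in U_\lambda\mid uy_\lambda=y\}
\]
is nonempty. It is an $F$-stable coset of the stabilizer of $y_\lambda$ in
$U_\lambda$. This stabilizer is connected, because conjugation by $\lambda(t)$
preserves it and contracts it to $1$. By Lang's theorem, $Z$ contains a rational
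point $u$. Then $u\lambda u^{-1}$ is a cocharacter of $H$ defined over $k$, and it
gives the same point of $\B(G)$ as $\lambda$. The points given by cocharacters
are dense in $\B(G)_y$, and $\B(H)$ is closed. This proves the equality.
\end{proof}

\subsection{The case $p=q$}

\begin{Th}
\label{Th_comp}Let $v\in V^F$. The proportion of the $x\in\g^F$ such that $(x,v)$
is $G$-stable equals the proportion of the $F$-stable maximal tori $T$ of $G$
such that $v$ is $T$-stable.
\end{Th}

\begin{proof}
Denote these proportions by $\alpha(G,v)$ and $\beta(G,v)$. We argue by induction
on $\dim G$, both being $1$ for the trivial group.

Choose a finite triangulation of $\B(G)$ such that $P_b$ and $V_b$ take constant
values $P_\sigma$ and $V_\sigma$ on each open simplex $\sigma$. For instance,
triangulate one closed chamber compatibly with the kernels of the roots and of
the weights, and translate by $G^F$. The closed set $\B(G)_{(x,v)}$ is the union
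of the $\sigma$ with $v\in V_\sigma$ and $x\in\Lie P_\sigma$. By (\ref{BT}), the
closed set $\B(T)_v$ is the union of the $\sigma$ with $v\in V_\sigma$ and
$T\subset P_\sigma$. By Lemma \ref{Lem_prop}, the average of
$1-\mathrm{e}(\B(G)_{(x,v)})$ over $x$ and the average of $1-\mathrm{e}(\B(T)_v)$
over $T$ are both equal to
\[
\Sigma=1-\sum_{\sigma\,\mid\,v\in V_\sigma}(-1)^{\dim\sigma}q^{-\codim P_\sigma}.
\]

We now evaluate these two averages by Theorem \ref{Th_dec}. Let $S$ be an
$F$-stable subtorus of $G_v$. It fixes $x$ exactly when $x\in\Lie C_G(S)$. The map
$\Lie C_G(S)\to\Lie G_S$ is surjective and defined over $k$. Its kernel $\Lie S$
is a trivial $G_S$-module. So the $G_S$-stability of $(x,v)$ only depends on the
image of $x$. Theorem \ref{Th_dec}, applied to $G$ acting on $\g\oplus V$, gives
\begin{equation}
\Sigma=\sum_S\varepsilon_S\,q^{-\codim C_G(S)}\,\alpha(G_S,v), \label{alpha}
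\end{equation}
where $S$ runs over the $F$-stable subtori of $G_v$.

A maximal torus $T$ contains $S$ exactly when it lies in $C_G(S)$. The map
$T\mapsto T/S$ is an $F$-equivariant bijection from these tori to the maximal tori
of $G_S$. Theorem \ref{Th_dec}, applied to each $T$ acting on $V$, and Lemma
\ref{Lem_prop} give
\begin{equation}
\Sigma=\sum_S\varepsilon_S\,q^{-\codim C_G(S)}\,\beta(G_S,v). \label{beta}
\end{equation}
Both sums have finitely many nonzero terms. For $S\neq1$ we have
$\dim G_S<\dim G$, so the corresponding terms of (\ref{alpha}) and (\ref{beta})
agree by induction. The terms for $S=1$ then agree as well.
\end{proof}

\begin{Rem}
For $G=PGL_n$, Burnside's theorem turns this into the following statement. Fix a
subalgebra of $M_n(\mathbb{F}_q)$. Adjoining to it a random matrix, or a random
commutative semisimple subalgebra of dimension $n$, produces
$M_n(\mathbb{F}_q)$ with exactly the same probability.
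\end{Rem}

\begin{Cor}
\label{Cor_count}Assume that $G$ is split. The number of $\theta$-stable points
of $(\g\oplus V)^F$ is $|G^F|\,q^{r+m_0}A(q,q)$, where $m_0$ is the multiplicity
of the zero weight in $V$.
\end{Cor}

\begin{proof}
For an $F$-stable maximal torus $T$, let $\nu(T)$ be the number of $v\in V^F$
which are $\theta$-stable for the action of $T$. Apply Theorem \ref{Th_comp} to
the vectors $(v,1)$ of (\ref{King}) and sum over $v$. Since
$|\g^F|=q^{r+2N(G)}$, the required number is $q^r\sum_T\nu(T)$. The
classification of the $F$-stable maximal tori \cite[Section 3.3]{Car} gives
\[
\sum_T\nu(T)=\frac{|G^F|}{|W|}\sum_{w\in W}\frac{\nu(T_w)}{|T_w^F|},
\qquad|T_w^F|=\det(q-w\mid E),
\]
where $T_w$ is obtained by twisting $T_0$ by $w$.

It remains to check that $\nu(T_w)=q^{m_0}N_w(q)$. The stability of $v$ under
$T_w$ only depends on the set of nonzero weights occurring in $v$. The orbits of
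$F$ on the weight spaces of $T_w$ correspond to the orbits of $w$ on the weights.
Let $o$ be an orbit of nonzero weights, of common multiplicity $m$. The sum of
the corresponding weight spaces contains
\[
q^{m|o|}-1=\sum_{\emptyset\neq C\subset\{1,\ldots,m\}}(q^{|o|}-1)^{|C|}
\]
nonzero rational vectors. The sets $o\times C$ are precisely the nonempty
$w$-invariant subsets of $\Pi$ lying over $o$, and $o\times C$ consists of $|C|$
orbits of size $|o|$. Taking the product over the orbits occurring in $v$ and
summing over the stable supports gives $N_w(q)$. The zero weight space
contributes the factor $q^{m_0}$.
\end{proof}

\section{The double deformation $K(p+1,q+1)$}

We assume again that $G$ is split.

\begin{Lem}
\label{Lem_circle}Let $f$ be a monic real polynomial whose roots have modulus
$1$. Then $f(q+1)$ has nonnegative coefficients.
\end{Lem}

\begin{proof}
The polynomial $f$ is a product of factors $q\pm1$ and $q^2-2q\cos\phi+1$. After
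the shift, they become $q+2$, $q$ and $q^2+2(1-\cos\phi)(q+1)$.
\end{proof}

The weights of a stable set $\Gamma$ span $E$. Otherwise they would vanish on a
nonzero cocharacter $\lambda$, and $\theta$ would be positive on both $\lambda$
and $-\lambda$. Let $W_\Gamma$ be the stabilizer of $\Gamma$ in $W$. Sending
$(\gamma,c)$ to $\gamma$ yields an exact sequence of $W_\Gamma$-modules
\begin{equation}
0\to H_\Gamma\to\mathbb{R}^\Gamma\to E\to0. \label{exact}
\end{equation}
We attach to $\Gamma$ the polynomial
\begin{equation}
c_\Gamma(q)=\frac{1}{|W_\Gamma|}\sum_{w\in W_\Gamma}\det(q-w\mid H_\Gamma).
\label{charge}
\end{equation}

\begin{Th}
\ \label{Th_pos}

\begin{enumerate}
\item The polynomial $K(p+1,q+1)$ lies in $\mathbb{N}[p,q]$.

\item Each $c_\Gamma(q)$ lies in $\mathbb{N}[q-1]$, and
$A(q,q)=\sum_{\Gamma\in\mathcal{G}/W}c_\Gamma(q)$.

\item The number of $\theta$-stable points of $(\g\oplus V)^F$, divided by
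$|G^F|$, is
\[
q^{r+m_0}\sum_{\Gamma\in\mathcal{G}/W}c_\Gamma(q)\in\mathbb{N}[q-1].
\]
\end{enumerate}
\end{Th}

\begin{proof}
Lemma \ref{Lem_circle} applies to each summand of $N_w(p)$ and to the polynomial
(\ref{fake}). So $K(p+1,q+1)$ has nonnegative coefficients. They are integers by
Proposition \ref{Prop_dec}, which proves Assertion 1.

The same lemma applies to each term of (\ref{charge}), because $w$ has finite
order. Moreover
\[
c_\Gamma(q)=\sum_j(-1)^j\dim\bigl((\Lambda^jH_\Gamma)^{W_\Gamma}\bigr)\,
q^{\dim H_\Gamma-j}
\]
has integer coefficients. Hence $c_\Gamma(q)\in\mathbb{N}[q-1]$. By
(\ref{exact}), the denominators in (\ref{DefA}) cancel term by term when $p=q$,
and
\[
A(q,q)=\frac{1}{|W|}\sum_{\Gamma\in\mathcal{G}}\sum_{w\in W_\Gamma}
\det(q-w\mid H_\Gamma)=\sum_{\Gamma\in\mathcal{G}/W}c_\Gamma(q).
\]
This is Assertion 2. Assertion 3 then follows from Corollary \ref{Cor_count}.
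\end{proof}

\begin{Rem}
For $G$ semisimple, $V=\g^{m-1}$ and $\theta=0$, the theorem counts the
$m$-tuples in $\g^F$ which lie in the Lie algebra of no proper parabolic
subgroup. The sets $\Gamma$ are then the sets of roots in $m-1$ colors which are
contained in no closed half-space.
\end{Rem}

\section{Combinatorial descriptions}

\subsection{The conjecture of Mozgovoy and Reineke}

Let $Q$ be a quiver with vertex set $I$ and $m_{ij}$ arrows from $i$ to $j$. Fix a
nonzero $d\in\mathbb{N}^I$ and $\theta\in\mathbb{Z}^I$ with $\theta\cdot d=0$. A
representation of dimension $d$ is \emph{absolutely $\theta$-stable} when
$\theta\cdot e>0$ for the dimension vector $e$ of each of its proper nonzero
subrepresentations over $\overline{k}$. Let $a_d^\theta(q)$ be the number of
isomorphism classes of such representations over $k$. For $\theta=0$ we recover
$a_d(q)$.

Assume that $m_{ii}\geq1$ whenever $d_i\geq2$. Form the directed graph with vertex
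set $D=\{(i,s)\mid i\in I,\ 1\leq s\leq d_i\}$ which has $m_{ij}-\delta_{ij}$
numbered edges from $(i,s)$ to $(j,t)$ whenever $(i,s)\neq(j,t)$. The group
$\mathfrak{S}_d=\prod_i\mathfrak{S}_{d_i}$ acts on it, preserving the numbers of
the edges. Let $\mathcal{G}_d^\theta$ be the set of its spanning subgraphs
$\Gamma$ with the following property: if $C$ is a proper nonempty subset of $D$
which no edge of $\Gamma$ leaves, then $\sum_{(i,s)\in C}\theta_i>0$. For
$\theta=0$ these are the strongly connected spanning subgraphs. We write
$\mathrm{Aut}\,\Gamma$ for the stabilizer of $\Gamma$ in $\mathfrak{S}_d$.

\begin{Th}
\label{Th_quiver}Assume that $Q$ has a loop at each vertex $i$ with $d_i\geq2$.
Then
\[
a_d^\theta(q)=q^{\sum_im_{ii}d_i}
\sum_{\Gamma\in\mathcal{G}_d^\theta/\mathfrak{S}_d}
\frac{1}{|\mathrm{Aut}\,\Gamma|}\sum_{w\in\mathrm{Aut}\,\Gamma}
\det\bigl(q-w\mid H_1(\Gamma,\mathbb{R})\bigr),
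\]
and the contribution of each $\Gamma$ belongs to $\mathbb{N}[q-1]$. In particular
$a_d^\theta(q)\in\mathbb{N}[q-1]$, and the conjecture of Mozgovoy and Reineke
holds for all free algebras.
\end{Th}

\begin{proof}
We may delete the vertices with $d_i=0$. Adding a loop at a vertex with $d_i=1$
multiplies both sides by $q$ and does not change $\mathcal{G}_d^\theta$. So we
may assume that every vertex has a loop. Remove one loop at each vertex, and let
$V$ be the space of representations of dimension $d$ of the remaining quiver. The
space of representations of $Q$ is then $\bigoplus_i\mathfrak{gl}_{d_i}\oplus V$.

Let $G$ be the quotient of $\prod_iGL_{d_i}$ by the scalars, and regard $\theta$
as its character $\prod_i\det_i^{\theta_i}$. By \cite[Proposition 3.1]{King}, a
representation is absolutely $\theta$-stable exactly when it is a $\theta$-stable
point for $G$. This condition only depends on its image in $\g\oplus V$, and each
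rational point of $\g\oplus V$ has $q$ rational preimages. An absolutely stable
representation has only scalar endomorphisms. So
$G^F=\prod_iGL_{d_i}(k)/k^\times$ acts freely on these representations, and its
orbits are their isomorphism classes. Theorem \ref{Th_pos} gives
\[
a_d^\theta(q)=q^{1+r+m_0}\sum_{\Gamma\in\mathcal{G}/W}c_\Gamma(q),
\]
with $1+r=\sum_id_i$, $m_0=\sum_i(m_{ii}-1)d_i$ and $W=\mathfrak{S}_d$.

Here $E$ is the space of vectors in $\mathbb{R}^D$ with coordinate sum zero. The
set $\Pi$ is the edge set of the graph above, an edge from $a$ to $b$ having
weight $e_b-e_a$. Thus the map $\mathbb{R}^\Gamma\to E$ in (\ref{exact}) is the
boundary map, and $H_\Gamma=H_1(\Gamma,\mathbb{R})$.

Finally, a cocharacter of $T_0$ is a function $\lambda:D\to\mathbb{Z}$ modulo
constants. It is nonnegative on the weights of $\Gamma$ exactly when no edge of
$\Gamma$ leaves any of the sets $C_n=\{\lambda\geq n\}$. Moreover
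$\langle\theta,\lambda\rangle=\sum_n\sum_{(i,s)\in C_n}\theta_i$. This shows that
$\mathcal{G}_d^\theta\subset\mathcal{G}$. Taking for $\lambda$ the indicator
function of a subset $C$ gives the reverse inclusion.
\end{proof}

\begin{Exa}
Consider the free algebra on two generators and $d=3$. Up to isomorphism, there
are five strongly connected directed graphs on three vertices. We write $ab$ for
the edge from $a$ to $b$ and put $z=q-1$.
\[
\begin{array}{l|c|l}
\Gamma & |\mathrm{Aut}\,\Gamma| & c_\Gamma(q)\\ \hline
12,\ 23,\ 31 & 3 & z\\
12,\ 21,\ 23,\ 32 & 2 & z^2+z\\
12,\ 21,\ 23,\ 31 & 1 & z^2\\
\text{five edges} & 1 & z^3\\
\text{six edges} & 6 & z^4+3z^3+3z^2
\end{array}
\]
Hence $a_3(q)=q^6(z^4+4z^3+5z^2+2z)=q^{10}-q^8$. For $q=2$ this is $768$, the
number of conjugacy classes of generating pairs of $M_3(\mathbb{F}_2)$ found in
\cite{KMP}.
\end{Exa}

\subsection{Quivers without loops}

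The hypothesis of Theorem \ref{Th_quiver} cannot be dropped, even for $\theta=0$.
The reason is that simplicity can force arrows to be invertible. This brings in
the representations of free groups, which were counted in \cite{MR3}.

\begin{Prop}
\label{Prop_counter}For the quiver $1\rightleftarrows0\rightleftarrows2$ and
$d=(2,2,2)$, we have
\[
a_d(q)=(q-1)^5+2(q-1)^4+(q-1)^3-(q-1)^2.
\]
\end{Prop}

\begin{proof}
Let $(M_0,M_1,M_2)$ be a simple representation of dimension $d$, and let
$j\in\{1,2\}$. The kernel of $M_j\to M_0$ is a subrepresentation. Replacing $M_j$
by the image of $M_0\to M_j$ also gives a subrepresentation. So the four maps are
invertible. Composing the arrows around the two cycles through $0$, we see that
$a_d(q)$ counts the conjugacy classes of pairs in $GL_2(k)$ with no common
eigenline over $\overline{k}$.

For any pair in $GL_2(k)$, let $\ell$ be its number of rational common eigenlines.
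Let $\ell'$ be the number of $F$-orbits of size two of common eigenlines. The
integer $1-\ell+\binom{\ell}{2}-\ell'$ equals $1$ when there is no common
eigenline. Otherwise $(\ell,\ell')$ is one of $(1,0)$, $(2,0)$, $(0,1)$ and
$(q+1,\binom q2)$, and this integer is $0$. The number of pairs with no common
eigenline is therefore
\[
|GL_2(k)|^2-(q+1)q^2(q-1)^4+\binom{q+1}{2}(q-1)^4-\binom q2(q^2-1)^2.
\]
Dividing by $|PGL_2(k)|=q(q^2-1)$ gives $(q-1)^2(q^3-q^2-1)$, which is the stated
polynomial.
\end{proof}

\begin{Rem}
We do not classify the quivers with loopless vertices for which the positivity
holds. Also, Theorem \ref{Th_quiver} is an identity between counting polynomials.
It does not provide a decomposition of the moduli space of stable
representations into tori.
\end{Rem}

\bigskip\noindent2020 Mathematics Subject Classification. 16G20, 14L24, 20G40,
05E10

\end{document}
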